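\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{method}{Method}
\let\Pr\relax
\DeclareMathOperator{\Pr}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{\tilde\alpha}

\title{Multiple testing across quantiles\\ without iid sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet procedure of Goldman and Kaplan tests all quantiles of a distribution at a common pointwise level $\ta$. Under iid sampling, it strongly controls the familywise error rate (FWER) at level $\alpha$. We keep its critical values and remove the iid assumption, taking the average distribution as the target.
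For independent observations with arbitrary distributions, every $n\ge2$, and every $\alpha\le0.1$, the worst-case FWER of the one-sided procedure lies between $\alpha+\ta^2/5$ and $\alpha+9\ta^2/4$. The excess is due to the sample minimum alone. Once the minimum is dropped, the worst-case FWER is exactly $\alpha$ for all $\alpha\le1/8$; this threshold cannot be raised above $1-2/e$.
We then remove independence as well. Uniformly over strongly Rayleigh designs, which include stratified sampling without replacement, and with arbitrary dependence within clusters, the one-sided and two-sided procedures have FWER at most $\alpha+O\bigl((\ln\ln n)^{3/2}/\ln n\bigr)$ for every $\alpha<1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Economic samples are seldom iid. Surveys are stratified, drawn without replacement, and clustered. Experiments are blocked or paired. Outcomes near a regression discontinuity come from a range of conditional distributions. In each case, one may still ask at which quantiles the sampled population differs from a reference distribution.

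For iid data, \citet{GK} answer this question with a multiple testing procedure built on the band of \citet{BR}. Each order statistic tests one quantile at a common level $\ta$, and $\ta$ is calibrated from the Dirichlet law of uniform spacings. Their Theorem~5 gives strong control of the finite-sample familywise error rate for iid draws from a continuous, strictly increasing CDF. They identify iid sampling as the price of the approach and leave its relaxation open. Without it, the Dirichlet law no longer holds. The usual weak convergence arguments do not help either, because the procedure spends its error rate over the whole distribution, out to the sample extremes.

We make three contributions.
First, for independent but arbitrarily heterogeneous data, we determine the worst-case excess error rate of every one-sided order statistic procedure within a factor of $4.5$, at every sample size and every level up to $10\%$. For the Dirichlet procedure, the excess is positive and of order $\ta^2$.
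Second, we remove the excess: without the sample minimum, iid sampling is exactly least favorable at all levels up to $12.5\%$.
Third, we allow dependence, both across units through the sampling design and within clusters, and we bound the excess uniformly over all such designs. The first two results are exact. The third has unspecified constants and is useful only in large samples.

In the literature, \citet{Hoeffding} shows that equal success probabilities maximize the tails of a count, which settles the heterogeneous case for a single quantile. \citet{Shorack} derives the limit of the heterogeneous empirical process, and \citet{EH} study confidence intervals for quantiles of heterogeneous data. The closest finite-sample, simultaneous results concern particular boundaries. For the Kolmogorov--Smirnov statistic, the inequality of \citet{Bretagnolle} extends the iid exponential bound at the cost of a factor $e$. For the linear (Simes) boundary, \citet{BS} bound the worst-case error rate between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$. Theorem~\ref{thm:indep} covers all one-sided boundaries. It shows that the quadratic term is governed by the level of the test based on the minimum, which for the Dirichlet procedure is $\ta$ and tends to zero.

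Our proofs borrow several ideas. Averaging two distributions at an extremal configuration goes back to \citet{Hoeffding}. Combining this with a reverse Cauchy--Schwarz inequality follows the proof of the van der Waerden conjecture by \citet{Egorychev}. The inequality we need comes from \citet{BH}; see also \citet{ALOV}. We strengthen it to a discrete analog of the inequality of \citet{Ehrhard}, by a quantitative form of the local-to-global induction in \citet{Oppenheim}. For dependent designs we use the theory of \citet{BBL}. Central limit theorems in that setting appear in \citet{GLP}; we need one in growing dimension, and we prove it by Lindeberg's method with the smoothing of \citet{CCK}.

Section~\ref{sec:setup} gives the setup. Sections~\ref{sec:indep} and~\ref{sec:dep} treat independent and dependent sampling, respectively, and Section~\ref{sec:ext} has extensions. Proofs are in Appendix~\ref{sec:pfs}.

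We abbreviate familywise error rate (FWER) and multiple testing procedure (MTP). Order statistics are written $U_{n:1}\le\cdots\le U_{n:n}$. The $a$-quantile of the $\mathrm{Beta}(k,n+1-k)$ distribution is $B^a_{k,n}$. The standard normal CDF and density are $\Phi$ and $\varphi$, and $\delta_x$ is a point mass at $x$. Throughout, $n\ge2$, and $C$ is an absolute constant that may change between uses.

\section{Setup}\label{sec:setup}

We begin with two definitions.

\begin{definition}
The FWER of an MTP is its probability of rejecting at least one true hypothesis. The \emph{worst-case FWER} under an assumption, written $\alpha^*$, is the supremum of the FWER over all null values and all data distributions allowed by the assumption. Strong control at level $\alpha$ means $\alpha^*\le\alpha$.
\end{definition}

\begin{definition}
A real polynomial is \emph{stable} if it does not vanish when all its arguments have positive imaginary part. Random elements $Z_1,\ldots,Z_n$ form a \emph{strongly Rayleigh} sample if, for every finite measurable partition of their range, the probability generating function of the cell counts is stable.
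\end{definition}

Next, we state the two sampling models.

\begin{assumption}\label{a:indep}
The scalars $X_1,\ldots,X_n$ are independent, with arbitrary distributions, and $\hat F$ is their empirical CDF.
\end{assumption}

\begin{assumption}\label{a:SR}
The clusters $Z_1,\ldots,Z_n$ form a strongly Rayleigh sample. Cluster $z$ has outcome CDF $G(\cdot\mid z)$, measurable in $z$, and $\hat F(\cdot)=n^{-1}\sum_iG(\cdot\mid Z_i)$.
\end{assumption}

In both models the target is $F=\E\hat F$, with quantile function $Q(\tau)=\inf\{r:F(r)\ge\tau\}$. We do not assume $F$ is continuous or strictly increasing.

Assumption~\ref{a:indep} is a special case of Assumption~\ref{a:SR}. Other strongly Rayleigh samples include simple random samples without replacement, conditional Poisson samples with unequal probabilities, and unions of such samples drawn independently within strata; see \citet{BBL} and \citet{BJ}. When $G(\cdot\mid z)$ is the empirical CDF of a cluster's members, their number and dependence are unrestricted. With unequal inclusion probabilities, $F$ weights the population by those probabilities.

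Finally, we state the testing problems, for given null values $Q_0(\tau)$.

\medskip\noindent\textbf{Task 1} One-sided testing of $H_{0\tau}\colon Q(\tau)\ge Q_0(\tau)$ for $\tau\in(0,1)$.

\noindent\textbf{Task 2} Two-sided testing of $H_{0\tau}\colon Q(\tau)=Q_0(\tau)$ for $\tau\in(0,1)$.

\medskip\noindent The opposite one-sided problem is symmetric to Task 1.

\section{Independent, heterogeneous sampling}\label{sec:indep}

\subsection{Methods and FWER}

\begin{method}\label{m:basic}
Fix nondecreasing sequences $\ell_k\in[0,1)$ and $u_k\in(0,1]$, $k=1,\ldots,n$. For Task 1, reject $H_{0\tau}$ if $n\hat F(Q_0(\tau)-)\ge k$ for some $k$ with $\ell_k\ge\tau$. For Task 2, also reject if $n\hat F(Q_0(\tau))\le k-1$ for some $k$ with $u_k\le\tau$. The \emph{nominal level} is
\[
\alpha=1-\Pr(\ell_k\le U_{n:k}\le u_k\text{ for all }k),\qquad U_i\stackrel{iid}{\sim}\mathrm{Unif}(0,1),
\]
with $u_k=1$ for Task 1. The \emph{Dirichlet MTP} has $\ell_k=B^{\ta}_{k,n}$ and, for Task 2, $u_k=B^{1-\ta}_{k,n}$.
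\end{method}

Without clusters, the Dirichlet MTP is exactly that of \citet[Methods 1 and 2]{GK}.

\begin{theorem}\label{thm:indep}
Under Assumption~\ref{a:indep}, consider Method~\ref{m:basic} for Task 1, with any $\ell_1\le\cdots\le\ell_n$ and nominal level $\alpha$.
\begin{enumerate}
\item[(i)] If $\ell_1=0$ and $\alpha\le1/8$, then $\alpha^*=\alpha$.
\item[(ii)] If $\alpha\le1/10$, then
\[
(1-\alpha)\binom n2\ell_1^2\;\le\;\alpha^*-\alpha\;\le\;4\binom n2\ell_1^2 .
\]
\end{enumerate}
\end{theorem}

At conventional levels, then, iid sampling is least favorable if and only if a single observation cannot trigger a rejection. This suggests the following modification.

\begin{method}\label{m:trim}
Use Method~\ref{m:basic} with $\ell_1=0$, $\ell_k=B^{\ta}_{k,n}$ for $k\ge2$, and, for Task 2, $u_k=1-\ell_{n+1-k}$. Choose $\ta$ so that the one-sided nominal level is $\alpha$ for Task 1, or $\alpha/2$ for Task 2.
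\end{method}

\begin{corollary}\label{c:Dir}
Under Assumption~\ref{a:indep}, the following hold for every $n\ge2$.
\begin{enumerate}
\item[(i)] The one-sided Dirichlet MTP with $\alpha\le0.1$ has $\alpha+\frac15\ta^2\le\alpha^*\le\alpha+\frac94\ta^2$.
\item[(ii)] The two-sided Dirichlet MTP with $\alpha\le0.19$ has $\alpha^*\le2(1-\sqrt{1-\alpha})+\frac92\ta^2$.
\item[(iii)] Method~\ref{m:trim} has $\alpha^*=\alpha$ for Task 1 if $\alpha\le1/8$, and $\alpha^*\le\alpha$ for Task 2 if $\alpha\le1/4$.
\end{enumerate}
\end{corollary}

For example, if $\alpha=5\%$ and $\ta\le0.005$, the unmodified Dirichlet MTP has FWER below $5.006\%$ (one-sided) or $5.08\%$ (two-sided), however heterogeneous the data. Method~\ref{m:trim} also keeps even sensitivity. Theorem~\ref{thm:indep}(i), applied to one order statistic, shows that each of its pointwise one-sided tests has size exactly $\ta$ under Assumption~\ref{a:indep}.

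Theorem~\ref{thm:indep}(i) applies to the Kolmogorov--Smirnov boundary $\ell_k=\max\{k/n-\epsilon,0\}$, too. If $e^{-2n\epsilon^2}\le1/8$, then $\ell_1=0$. The bound $\Pr\bigl(\sup_r[\hat F(r)-F(r)]>\epsilon\bigr)\le e^{-2n\epsilon^2}$ of \citet{Massart} then holds under Assumption~\ref{a:indep} for every $n$, without Bretagnolle's factor.

The proof of Theorem~\ref{thm:indep} studies a least favorable configuration. Its $n$ distributions may be taken to be stochastically ordered. Suppose the sample is still accepted with probability above one half after one observation is moved to the bottom of the support. Then averaging the lowest and highest distributions cannot reduce the FWER, apart from a quadratic term due to $\ell_1$. The first-order conditions of the extremal problem show that this probability does exceed one half at the stated levels.

\subsection{Larger levels: a counterexample}

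Some restriction on $\alpha$ is needed. Let $\ell_1=0$ and $\ell_2=\cdots=\ell_n=\lambda/n$, with $\lambda>1$ fixed. As $n\to\infty$, the nominal level tends to $1-e^{-\lambda}(1+\lambda)$. Let $F$ be uniform and $Q_0=Q$. Let $m$ observations each fall below $\lambda/n$ with probability $\lambda/m$, and let the others never do so. The probability of no rejection is
\[
(1-\lambda/m)^{m-1}(1+\lambda-\lambda/m)=e^{-\lambda}\Bigl[1+\lambda-\frac{\lambda^2(\lambda-1)}{2m}+O(m^{-2})\Bigr].
\]
Hence $\alpha^*>\alpha$ for a large fixed $m$ and all large $n$. Letting $\lambda\downarrow1$ shows that $1/8$ in Theorem~\ref{thm:indep}(i) cannot be replaced by any number above $1-2/e\approx0.264$.

\section{Dependent sampling}\label{sec:dep}

Under Assumption~\ref{a:SR}, Method~\ref{m:basic} is run with $n$ equal to the number of clusters. Nothing else about the design needs to be known.

\begin{theorem}\label{thm:dep}
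Let Assumption~\ref{a:SR} hold, and fix $\alpha\in(0,1/2)$. There is a constant $C_\alpha$, depending only on $\alpha$, such that the following hold for both Task 1 and Task 2.
\begin{enumerate}
\item[(i)] If $1\le K\le n/2$ and only $\tau\in[K/n,1-K/n]$ are tested, then Method~\ref{m:basic}, with any boundaries of nominal level $\alpha$, has
\[
\alpha^*\le\alpha+C_\alpha\bigl[(\ln n)^7/K\bigr]^{1/8}.
\]
\item[(ii)] If all $\tau\in(0,1)$ are tested and $n\ge3$, then the Dirichlet MTP has
\[
\alpha\le\alpha^*\le\alpha+C_\alpha\frac{(\ln\ln n)^{3/2}}{\ln n}.
\]
\end{enumerate}
\end{theorem}

The population, strata, sampling fractions, and clusters may all change with $n$. The remainder in (ii) cannot be dropped, by Corollary~\ref{c:Dir}(i).

The argument has three steps. A strongly Rayleigh sample has a smaller covariance matrix than the iid sample with the same $F$. Revealing one unit changes the conditional mean and covariance of the rest by bounded amounts, which yields a Gaussian approximation far into the tails. Ehrhard's inequality then compares the two Gaussian laws. A maximal inequality handles the remaining extreme quantiles.

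\section{Extensions}\label{sec:ext}

\subsection{Finite-sample bounds for some dependent designs}

Suppose units are sampled without replacement, independently across strata, with a common sampling fraction $1/m$ for an integer $m$. Equivalently, each stratum is split at random into groups of $m$, and one unit is drawn from each group. Given the groups, Assumption~\ref{a:indep} holds and $F$ is the population CDF. The upper bounds of Section~\ref{sec:indep} therefore apply. The same argument covers the treated outcomes of a paired experiment.

Suppose instead that the clusters in Assumption~\ref{a:SR} are independent. Draw one value from each $G(\cdot\mid Z_i)$; these values satisfy Assumption~\ref{a:indep}. A sum of independent Bernoulli variables has a median between the floor and the ceiling of its mean \citep{JS}. So if Method~\ref{m:basic} makes a false rejection with the clusters, then with conditional probability at least $1/2$ it makes one with the drawn values. The upper bounds of Section~\ref{sec:indep} thus hold after doubling.

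\subsection{Conditional distributions and regression discontinuity}

Given the covariates in an iid sample, the outcomes of the $q$ observations nearest a point $x_0$ are independent. Corollary~\ref{c:Dir} gives finite-sample inference on the average of their conditional distributions, for any $q\ge2$ chosen from the covariates and with no smoothness condition. If each of these distributions stochastically dominates the one at $x_0$, as under monotonicity on one side of a cutoff, then the Task 1 upper bounds hold for the quantiles at $x_0$ itself.

\section{Conclusion}

The Dirichlet calibration is derived under iid sampling but depends on it very little. Arbitrary heterogeneity costs an amount of order $\ta^2$ on each side, and dropping the extreme order statistic removes that cost. Strongly Rayleigh designs and clustering cost a uniformly vanishing amount.

One would like exact least favorability for two-sided boundaries with $\ell_1=0$ and $u_n=1$, for all strongly Rayleigh samples, and at all levels up to $1-2/e$. We have not proved this. Our exact results stop at $1/8$ per side, and their two-sided versions use a union bound. Sampling weights and the two-sample procedure of \citet{GK} are not covered.

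\appendix
\section{Mathematical proofs}\label{sec:pfs}

\subsection{Preliminaries}

Under Assumption~\ref{a:SR}, let $X_i$ be conditionally independent draws from $G(\cdot\mid Z_i)$. Under either assumption, set
\[
U_i=F(X_i-)+V_i\,[F(X_i)-F(X_i-)],
\]
with $V_i$ iid uniform and independent of everything else. Apply the distributional transform \citep{Ruschendorf} to an observation with a uniformly random index. It shows that $X_i=Q(U_i)$ almost surely and $n^{-1}\sum_i\Pr(U_i\le t)=t$.

Under Assumption~\ref{a:indep}, a false rejection therefore implies $U_{n:k}<\ell_k$ or $U_{n:k}>u_k$ for some $k$. If $F$ is uniform and $Q_0=Q$, the converse holds. So $\alpha^*$ is the largest probability of this crossing event over independent $U_i$ with uniform average law.

We often use the following fact. Let a symmetric bilinear form $q$ have at most one positive eigenvalue, and let $q(\mu,\mu)>0$. Then $q$ is negative semidefinite on $\{v:q(v,\mu)=0\}$, and
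\begin{equation}\label{e:RCS}
q(v,v)\,q(\mu,\mu)\le q(v,\mu)^2\quad\text{for all }v.
\end{equation}

\subsection{Lemmas for the proof of Theorem~\ref{thm:indep}}

Put $\ell_0=0$, and call $\max\{k:\ell_k\le U_i\}$ the \emph{cell} of $U_i$. A sample is \emph{accepted} if its $k$th smallest cell is at least $k$ for every $k$. For laws $\mu_i$ on $\{0,\ldots,n\}$, let $A(\mu_1,\ldots,\mu_n)$ be the acceptance probability under independence, and extend $A$ multilinearly. Then $A$ is symmetric, ignores the entries at cell $0$, and is nondecreasing in the stochastic order $\preceq$. Write $s(v)=\sum_{e\ge1}v(e)$.

Fix the cells of $n-2$ observations, and let $c_k$ of them be below $k$. If some $c_k\ge k$, the sample is never accepted. Otherwise, let $a$ be the largest $k$ with $c_k=k-1$, and $b$ the largest $k$ with $c_k\ge k-2$, so $1\le a\le b\le n$. The sample completed by cells $y,z$ is accepted if and only if
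\begin{equation}\label{e:pair}
\min\{y,z\}\ge a\quad\text{and}\quad\max\{y,z\}\ge b .
\end{equation}

\begin{lemma}\label{l:sig}
For nonnegative $\nu_3,\ldots,\nu_n$, the form $A(\cdot,\cdot,\nu_3,\ldots,\nu_n)$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
A set $J$ of count vectors is M-convex if, for $\gamma,\gamma'\in J$ with $\gamma_i>\gamma_i'$, there is $j$ with $\gamma_j<\gamma_j'$ and $\gamma-\delta_i+\delta_j\in J$. \citet[Theorem 3.10 and Section 2]{BH} show that $f_J(w)=\sum_{\gamma\in J}w^\gamma/\gamma!$ is then Lorentzian. They also show that derivatives in nonnegative directions preserve this property, and that Lorentzian quadratic forms have at most one positive eigenvalue.

Let $J$ be the accepted count vectors, so that $A(\mu_1,\ldots,\mu_n)=\partial_{\mu_1}\cdots\partial_{\mu_n}f_J$. Membership in $J$ is determined by bounds on partial sums. Let $d_k=\sum_{e\le k}(\gamma_e-\gamma'_e)$, so $d_{-1}=d_n=0$ and $d_i>d_{i-1}$. If $d_i>0$, take the first $j>i$ with $d_j\le0$. Otherwise $d_{i-1}<0$; take the last $j<i$ with $d_{j-1}\ge0$. In both cases $\gamma_j<\gamma_j'$, and each partial sum of $\gamma-\delta_i+\delta_j$ lies between those of $\gamma$ and $\gamma'$. So $J$ is M-convex.
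\end{proof}

For $t\in(0,1)$ and $u=\Phi^{-1}(t)$, define
\[
\Omega(t)=\frac{u}{\varphi(u)+ut},\qquad\Omega(1)=1 .
\]

\begin{lemma}\label{l:scalar}
The function $\Omega$ is an increasing bijection from $(0,1]$ to $(-\infty,1]$. For $t,t'\in(0,1)$ and $r=1/\max\{t,t'\}$,
\begin{equation}\label{e:scalar}
\frac{[r-\Omega(t)]\,[\Omega(t')-\Omega(t)]}{r-\Omega(t')}\ge\Omega'(t)(t'-t).
\end{equation}
Also, $\Omega(t)-1/t\ge-t\,\Omega'(t)$.
\end{lemma}

\begin{proof}
For $a\in[0,1)$, let $D_a=\varphi(u)+u(t-a)$. Since $dD_a/du=t-a$, the function $D_a$ is positive, and it decreases for $t\le a$. Let $R_a=u/D_a=\Omega/(1-a\Omega)$. Direct calculation gives $dR_a/dt=D_a^{-2}$. The case $a=0$ and the limits at $0$ and $1$ give the first claim.

For $a=1/r$, the function $R_a$ is convex on $(0,a]$, so $R_a(t')-R_a(t)\ge R_a'(t)(t'-t)$. Multiplying by $[1-a\Omega(t)]^2$ gives \eqref{e:scalar}. Letting $t'\downarrow0$ gives the last claim.
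\end{proof}

\begin{lemma}\label{l:key}
Let $x\ge1$ and $T=\{x,\ldots,n\}$. Let $\nu_3,\ldots,\nu_n$ be laws on $\{0\}\cup T$, and $q=A(\cdot,\cdot,\nu_3,\ldots,\nu_n)$. Let $\eta$ be a law with $\eta\preceq\nu_j$ for each $\nu_j$ that is not a point mass. If $h=q(\delta_x,\eta)\ge h_0>1/2$, then
\[
q(v,v)\le s(v)^2/\Omega(h_0)\quad\text{for all $v$ supported on }\{0\}\cup T.
\]
\end{lemma}

\begin{proof}
Conditioning the $\nu_j$ on $T$ multiplies $q$ by a factor of at least one and preserves the hypotheses. So assume that they are supported on $T$, and work in $\R^T$. We prove the following by induction on the number of $\nu_j$ that are not point masses:
\begin{equation}\label{e:claim}
\text{if $h>0$, there is $w$ with $q(w,\cdot)=s(\cdot)$ and $s(w)\ge\Omega(h)$.}
\end{equation}
Since $q(w,w)=s(w)$, the lemma then follows from \eqref{e:RCS} with $\mu=w$.

If all $\nu_j$ are point masses, $h>0$ forces $a\le x$ in \eqref{e:pair}, and $w=\delta_n$ works.

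Otherwise, let $\mu$ be one of the $\nu_j$ that is not a point mass. For $z$ in its support, define $q_z$ and $h_z$ by replacing that $\nu_j$ with $\delta_z$. Then $q=\sum_z\mu(z)q_z$ and $h=\sum_z\mu(z)h_z$. Symmetry and monotonicity of $A$ give
\begin{equation}\label{e:swap}
q_z(\cdot,\mu)=q(\cdot,\delta_z),\qquad \kappa_z\equiv q_z(\mu,\mu)=q(\mu,\delta_z)\ge\max\{h,h_z\}.
\end{equation}
When $h_z>0$, let $w_z$ be the vector supplied by \eqref{e:claim} for $q_z$. Note that $w_z-\mu/\kappa_z$ is $q_z$-orthogonal to $\mu$.

Suppose first that $q(v,\cdot)=0$. Then $q_z(v,\mu)=0$, so $q_z(v,v)\le0$. These numbers average to zero, so all of them vanish. Choose $z$ with $h_z>0$. Cauchy--Schwarz on the $q_z$-orthogonal complement of $\mu$ gives $0=q_z(v,w_z-\mu/\kappa_z)=s(v)$. Thus $s$ vanishes on the kernel of $q$, and some $v$ satisfies $q(v,\cdot)=s(\cdot)$.

Fix this $v$, and let $\omega=s(v)=q(v,v)$. Suppose for a contradiction that $\omega=\Omega(t)$ with $0<t<h$. By \eqref{e:swap}, $q_z(v,\mu)=1$, so $v-\mu/\kappa_z$ is also $q_z$-orthogonal to $\mu$. If $h_z>0$, the Gram matrix of $v-\mu/\kappa_z$ and $w_z-\mu/\kappa_z$ under $-q_z$ is
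\[
\begin{pmatrix}1/\kappa_z-q_z(v,v)&1/\kappa_z-\omega\\1/\kappa_z-\omega&1/\kappa_z-s(w_z)\end{pmatrix}.
\]
It is positive semidefinite. It remains so when $1/\kappa_z$ is raised to $r=1/\max\{t,h_z\}$ and $s(w_z)$ is lowered to $\Omega(h_z)$. Hence
\[
(r-\omega)^2\le[r-q_z(v,v)]\,[r-\Omega(h_z)].
\]
The left side is positive, so $h_z<1$. Rearranging and using \eqref{e:scalar},
\[
\omega-q_z(v,v)\ge\frac{(r-\omega)[\Omega(h_z)-\omega]}{r-\Omega(h_z)}\ge\Omega'(t)(h_z-t).
\]
If $h_z=0$, then $q_z(v,v)\le1/\kappa_z\le1/t$ by \eqref{e:RCS}, and the last claim of Lemma~\ref{l:scalar} gives the same final bound. Averaging over $z$ yields $0\ge\Omega'(t)(h-t)>0$, a contradiction. This proves \eqref{e:claim}.
\end{proof}

\begin{lemma}\label{l:first}
Let $\mu_1,\ldots,\mu_n$ be laws on $\{0\}\cup\{x,\ldots,n\}$, with $x\ge1$ and $\mu_1\preceq\mu_i$ for all $i$. Then
\[
A(\mu_1,\ldots,\mu_n)\le e^{-0.4}+0.4\,g,\qquad g=A(\delta_x,\mu_2,\ldots,\mu_n).
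\]
\end{lemma}

\begin{proof}
Break ties by adding independent uniform variables to the cells. Let $S_i$ be the resulting continuous survival functions, and $S=\prod_iS_i$. If the sample is accepted and observation $i$ is the smallest, then the sample is still accepted when its cell is changed to $x$. The latter event does not involve observation $i$. It has probability at most $g$, because $\mu_1\preceq\mu_i$. Therefore
\begin{align*}
A(\mu_1,\ldots,\mu_n)&\le\sum_i\int\min\Bigl\{\prod_{j\ne i}S_j,\,g\Bigr\}\,d(-S_i)
\le\int_{\{S>0\}}\min\{S,g\}\,d(-\ln S)\\
&=\int_0^\infty\min\{e^{-t},g\}\,dt\le0.4\,g+e^{-0.4}.\qedhere
\end{align*}
\end{proof}

Given a law $\bar\mu$, call $(\mu_1,\ldots,\mu_n)$ \emph{feasible} if $n^{-1}\sum_i\mu_i\succeq\bar\mu$. Write $p_i=\mu_i(0)$ and $\bar p=n^{-1}\sum_ip_i$.

\begin{lemma}\label{l:min}
Let $h_0\in[0.51,1)$ and $\theta=1/\Omega(h_0)$. Suppose every minimizer of
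\[
L=A(\mu_1,\ldots,\mu_n)+\frac\theta2\sum_i(p_i-\bar p)^2
\]
over the feasible set has $A(\mu_1,\ldots,\mu_n)>e^{-0.4}+0.4h_0$. Then $\min L=A(\bar\mu,\ldots,\bar\mu)$.
\end{lemma}

\begin{proof}
\emph{Ordering.} At a minimizer, let $\mu_i'$ be $\mu_i$ conditioned on $\{1,\ldots,n\}$, and $S_i(k)=\mu_i'\{k,\ldots,n\}$. By compactness, choose a minimizer with the least $\sum_i(p_i-\bar p)^2$ and, subject to this, the least $\sum_{i,k}S_i(k)^2$. Its acceptance probability is
\[
P=A(\mu_1',\ldots,\mu_n')\prod_i(1-p_i).
\]
By \eqref{e:pair}, given the other cells, the acceptance probability under $\mu_i',\mu_j'$ is either zero or
\[
S_i(a)S_j(b)+S_i(b)S_j(a)-S_i(b)S_j(b).
\]
Replacing $S_i,S_j$ by their pointwise minimum and maximum does not increase this. A finite sequence of such replacements gives $S_1\le\cdots\le S_n$. Now permute the $p_i$ so that $p_1\ge\cdots\ge p_n$. By the rearrangement inequality, no sum $\sum_i(1-p_i)S_i(k)$ is smaller than it was originally, so the new configuration is feasible. Neither selection criterion has changed, and $L$ has not increased. We may thus assume both orderings, so that $\mu_1\preceq\cdots\preceq\mu_n$.

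If $\mu_1=\mu_n$, the claim follows by monotonicity. Suppose $\mu_1\ne\mu_n$. Let $x$ be the smallest positive cell charged by any $\mu_i$; then $\mu_1(x)>0$. Put $q=A(\cdot,\cdot,\mu_2,\ldots,\mu_{n-1})$ and $v=\mu_n-\mu_1$.

\emph{Averaging.} Replacing $\mu_1$ and $\mu_n$ by their average changes $L$ by $[q(v,v)-\theta s(v)^2]/4$. If $p_1\ne p_n$, it strictly lowers the first selection criterion. If $p_1=p_n$, it preserves the first and strictly lowers the second. Hence
\[
q(v,v)>\theta s(v)^2 .
\]
For $n=2$, this contradicts Lemma~\ref{l:key} with $\eta=\delta_n$. So $n\ge3$, and Lemma~\ref{l:key} with $\eta=\mu_2$ gives
\[
h\equiv q(\delta_x,\mu_2)<h_0 .
\]

\emph{First-order condition.} Define
\[
g=q(\delta_x,\mu_n),\qquad P'=q(\mu_n,\mu_n),\qquad y=A(\delta_x,\mu_n,\mu_n,\mu_3,\ldots,\mu_{n-1}).
\]
Apply Lemma~\ref{l:first} to the configuration, and again after replacing $\mu_1$ by $\mu_n$:
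\begin{equation}\label{e:first}
P\le e^{-0.4}+0.4g,\qquad P'\le e^{-0.4}+0.4y .
\end{equation}
The first inequality and the hypothesis give $g>h_0>h$.

For small $\epsilon>0$, we may add $\epsilon(\mu_n'-\delta_x)$ to $\mu_1$ and subtract it from $\mu_n$. This keeps the average law and all $p_i$. Minimality gives $q(\mu_n'-\delta_x,v)\ge0$, so
\[
\frac{P'-P}{1-p_n}=q(\mu_n',v)\ge q(\delta_x,v)\ge g-h .
\]
Since $(1-p_n)^3\ge P>0.874$, we have $1-p_n>0.95$. Thus
\begin{equation}\label{e:KKT}
0.95\,(g-h)\le P'-P<0.126 .
\end{equation}
Together with $g>0.51$, this gives $h>0$ and $g/h<1.36$.

Apply \eqref{e:RCS} to the form $A(\cdot,\cdot,\delta_x,\mu_3,\ldots,\mu_{n-1})$ and the vectors $\mu_2,\mu_n$. It gives $hy\le g^2$, so
\[
y-h\le(1+g/h)(g-h)\le2.36\,(g-h).
\]
By \eqref{e:first} and \eqref{e:KKT},
\[
P\le e^{-0.4}+0.4h+(0.944-0.95)(g-h)<e^{-0.4}+0.4h_0,
\]
contrary to the hypothesis.
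\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}

\begin{proof}
For (i), let $\bar\mu$ be any law with $\bar\mu(0)=0$ and $A(\bar\mu,\ldots,\bar\mu)\ge7/8$. For $t\in[0,1]$, let $\bar\mu_t=t\bar\mu+(1-t)\delta_n$, and let $V(t)$ be the minimum of $A$ over configurations feasible for $\bar\mu_t$. All $p_i$ vanish in these configurations.

The function $V$ is nonincreasing, and $V(0)=1$. For $t'<t$, the map $\mu_i\mapsto(t'/t)\mu_i+(1-t'/t)\delta_n$ takes configurations feasible for $\bar\mu_t$ to ones feasible for $\bar\mu_{t'}$. It changes $A$ by at most $n(t-t')$, so $V$ is continuous.

Take $h_0=0.51$ in Lemma~\ref{l:min}, and note that $e^{-0.4}+0.4h_0<0.8744$. Whenever $V(t)>0.8744$, the lemma gives $V(t)=A(\bar\mu_t,\ldots,\bar\mu_t)\ge0.875$. So $V$ omits the interval $(0.8744,0.875)$ and must stay above it. Hence $V(1)=A(\bar\mu,\ldots,\bar\mu)$. Taking $\bar\mu$ to be the cell law of a uniform variable proves (i).

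For the upper bound in (ii), let $\bar\mu$ again be that cell law, so $\bar\mu(0)=\ell_1$. Consider any feasible configuration. Let $\nu$ be its average law, let $\nu'$ be $\nu$ conditioned on $\{1,\ldots,n\}$, and let $\alpha'=1-A(\nu',\ldots,\nu')$. Then
\[
(1-\bar p)^n(1-\alpha')=A(\nu,\ldots,\nu)\ge1-\alpha,
\]
and in particular $\alpha'\le\alpha$. Move every observation in cell $0$ to cell $n$. The new average law is $(1-\bar p)\nu'+\bar p\,\delta_n\succeq\nu'$, so the new sample is rejected with probability at most $\alpha'$, by the argument for (i). Therefore
\[
1-A(\mu_1,\ldots,\mu_n)\le n\bar p+\alpha'\le-\ln(1-\alpha)<0.106 .
\]
Lemma~\ref{l:min} thus applies with $h_0=0.55$, because $e^{-0.4}+0.22<0.891$. Since $\Phi^{-1}(0.55)>0.125$ and $\varphi<0.4$, we have $\theta<0.55+3.2<4$. When the average law is $\bar\mu$, we have $\sum_ip_i=n\ell_1$, and so
\[
A(\mu_1,\ldots,\mu_n)\ge1-\alpha-2\Bigl(\sum_ip_i^2-n\ell_1^2\Bigr)\ge1-\alpha-4\binom n2\ell_1^2 .
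\]

For the lower bound, note that $n\ell_1\le-\ln(1-\alpha)<1$. Let $U_2,\ldots,U_n$ be uniform on $(\ell_1,1)$. Let $U_1$ be uniform on $(0,\ell_1)$ with probability $n\ell_1$, and uniform on $(\ell_1,1)$ otherwise. The average law is uniform, and the acceptance probability is $(1-\alpha)(1-n\ell_1)/(1-\ell_1)^n$. By Taylor's theorem, $(1-\ell_1)^n-(1-n\ell_1)\ge\binom n2\ell_1^2(1-\ell_1)^n$, which gives the bound.
\end{proof}

\subsection{Proof of Corollary~\ref{c:Dir}}

\begin{proof}
For the Dirichlet MTP, $1-(1-\ell_1)^n=\ta\le0.1$, so $\ta\le n\ell_1\le-\ln(1-\ta)\le1.06\,\ta$. Since $n^2/4\le\binom n2\le n^2/2$, part (i) follows from Theorem~\ref{thm:indep}(ii).

For (ii), let $\alpha_1$ be the common nominal level of the two sides. One acceptance event is increasing in the iid $U_i$ and the other is decreasing. Harris's inequality gives $1-\alpha\le(1-\alpha_1)^2$, so $\alpha_1\le1-\sqrt{1-\alpha}\le0.1$. Apply (i) to each side and add.

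Part (iii) follows from Theorem~\ref{thm:indep}(i) and a union bound.
\end{proof}

\subsection{Lemmas for the proof of Theorem~\ref{thm:dep}}

We use the following facts from \citet{BBL}. Stability is preserved by nonzero limits, and by substituting convex combinations of variables. A law on $\{0,1\}^M$ with a stable generating polynomial is negatively associated, and conditioning on coordinates preserves stability. Finally, split each cell of a partition into $n$ \emph{sites}, and place the points of that cell on distinct, uniformly chosen sites. For a strongly Rayleigh sample, the occupation indicators $\xi_1,\ldots,\xi_M$ of the sites have a stable generating polynomial.

For $f\colon\R^d\to\R$, let $L_r(f)=\sup_w\sum_{j_1,\ldots,j_r}|\partial_{j_1}\cdots\partial_{j_r}f(w)|$.

\begin{lemma}\label{l:CLT}
Let $Z_1,\ldots,Z_n$ be strongly Rayleigh, and let $\bar Z$ have their average law. Let $a$ be a bounded measurable map into $\R^d$, and $W=\sum_ia(Z_i)$. Let $Y$ be Gaussian with the same mean and covariance as $W$. Then $n\Var a(\bar Z)-\Var W$ is positive semidefinite, and for smooth $f$ with bounded derivatives,
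\[
|\E f(W)-\E f(Y)|\le C\sum_{r=3,4}L_r(f)\,n\E\|a(\bar Z)\|_\infty^r .
\]
\end{lemma}

\begin{proof}
By uniform approximation, assume $a$ takes finitely many values. Let $N$ count their occurrences, with mean vector $m$. The generating polynomial of $N$ is homogeneous and stable. Its Hessian at the all-ones vector, $\E NN'-\mathrm{diag}(m)$, therefore has one positive eigenvalue \citep[Section 2]{BH}. Applying \eqref{e:RCS} with the all-ones vector shows that $\mathrm{diag}(m)-mm'/n-\Var N$ is positive semidefinite. This is the first claim.

Write $W=\sum_{i\le M}\xi_ia_i$, with the sites ordered so that $b_i=\|a_i\|_\infty$ is nonincreasing. Condition on $\xi_1,\ldots,\xi_{i-1}$, and let $p$ be the conditional mean of $\xi_i$. If $p\in\{0,1\}$, revealing $\xi_i$ changes nothing, so assume $0<p<1$.

Let $g_0$ and $g_1$ be the conditional generating polynomials of $(\xi_j)_{j>i}$ given $\xi_i=0$ and $\xi_i=1$. The polynomials $g_0$, $g_1$, and $(1-p)g_0+pw_ig_1$ are homogeneous and stable. By rotation, none vanishes when all arguments have positive real part. Hence $\mathrm{Re}(g_0/g_1)\ge0$ there. For real $c_j$ with $|c_j|\le1$, the function
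\[
\zeta\mapsto\ln\bigl[(g_0/g_1)(e^{\zeta c_{i+1}},\ldots,e^{\zeta c_M})\bigr]
\]
is thus analytic on $|\zeta|<\pi/2$, with imaginary part bounded by $\pi/2$. By the Borel--Carath\'eodory inequality, its first two derivatives at zero are bounded by $C$. They are the differences between the two conditional means, and between the two conditional variances, of $\sum_{j>i}c_j\xi_j$.

Let the vector $\beta$ and the matrix $B$ be the differences in the conditional mean and covariance of $W$, between $\xi_i=1$ and $\xi_i=0$. Apply the preceding bound to coordinates of $W$, and to their pairwise sums and differences. The entries of $\beta$ and $B$ are then at most $Cb_i$ and $Cb_i^2$ in absolute value. Revealing $\xi_i$ changes the conditional mean and covariance by
\[
\Delta_1=(\xi_i-p)\beta,\qquad\Delta_2=(\xi_i-p)B-p(1-p)\beta\beta' .
\]
Their entries are bounded by $C|\xi_i-p|b_i$ and $C|\xi_i-p|b_i^2$, respectively.

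Let $\psi$ be the expectation of $f$ under the Gaussian law with the current conditional mean and covariance. Its derivative in the covariance is half its Hessian in the mean. By Taylor's theorem, revealing $\xi_i$ changes $\psi$ by
\[
\nabla\psi\cdot\Delta_1+\tfrac12\mathrm{tr}\bigl[\nabla^2\psi\,(\Delta_1\Delta_1'+\Delta_2)\bigr]+R,\qquad |R|\le C(\xi_i-p)^2\bigl[L_3(f)b_i^3+L_4(f)b_i^4\bigr].
\]
The first two terms have conditional mean zero, and $(\xi_i-p)^2$ has conditional mean at most $p$. Initially $\psi=\E f(Y)$, and finally $\psi=f(W)$. Summing over $i$ proves the second claim.
\end{proof}

\begin{lemma}\label{l:Gauss}
Let $Y$ and $Y_0$ be Gaussian vectors with the same mean. Suppose $\Var Y_0-\Var Y$ is positive semidefinite and each coordinate of $Y_0$ has unit variance. Then, with inequalities taken coordinatewise,
\[
\Pr(Y_0\le b)\le\max\{1/2,\ \Pr(Y\le b)\}\quad\text{for all }b\in\R^d .
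\]
\end{lemma}

\begin{proof}
Suppose $\Var Y$ is nonsingular. \citet{Ehrhard} shows that $\Phi^{-1}$ of Gaussian measure is concave under Minkowski combinations of convex sets. So $y\mapsto\Phi^{-1}(\Pr(Y+y\le b))$ is concave, and it lies below an affine function $c+\gamma\cdot y$ that agrees with it at zero. In law, $Y_0=Y+Y_1$ with $Y_1$ an independent centered Gaussian vector. Hence
\[
\Pr(Y_0\le b)\le\E\Phi(c+\gamma\cdot Y_1)=\Phi\Bigl(c\big/\sqrt{1+\Var(\gamma\cdot Y_1)}\Bigr)\le\max\{1/2,\Phi(c)\}.
\]
In the singular case, add independent Gaussian noise to both vectors and let it vanish. The inequality passes to the limit because $\{w\le b\}$ is closed and its boundary is null for $Y_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dep}}

\begin{proof}
Let $\Gamma_t(z)=\Pr(U_i\le t\mid Z_i=z)$ and $N(t)=\sum_i\Gamma_t(Z_i)$, so that $\E N(t)=nt$. Since $X_i=Q(U_i)$, a false rejection of $H_{0\tau}$ implies that, for some $k$, either $N(\tau)\ge k$ with $\tau\le\ell_k$, or $N(\tau)\le k-1$ with $\tau\ge u_k$.

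\emph{Part (i).} There is no false rejection if
\begin{equation}\label{e:central}
\begin{aligned}
N(\min\{\ell_k,1-K/n\})&\le k-1&&\text{whenever }\ell_k\ge K/n,\\
N(\max\{u_k,K/n\})&\ge k&&\text{whenever }u_k\le1-K/n .
\end{aligned}
\end{equation}
These are $d\le2n$ constraints, each at some $t\in[K/n,1-K/n]$. Give each constraint a coordinate
\[
a_t(z)=\pm\frac{\Gamma_t(z)-\mathbf 1\{t>1/2\}}{\sqrt{nt(1-t)}},
\]
with signs chosen so that \eqref{e:central} reads $W\equiv\sum_ia(Z_i)\le b$. Define $W_0$ in the same way for $n$ iid uniform observations without clusters. Then $\Pr(W_0\le b)\ge1-\alpha$.

The vectors $W$ and $W_0$ have the same mean, and the coordinates of $W_0$ have unit variance. By Lemma~\ref{l:CLT} and Jensen's inequality, $\Var W_0-\Var W$ is positive semidefinite.

The difference $\mathbf 1\{u\le t\}-\mathbf 1\{t>1/2\}$ vanishes unless $\min\{u,1-u\}\le\min\{t,1-t\}$. By Jensen's inequality, for $r=3,4$ and in both models,
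\[
n\E\|a(\bar Z)\|_\infty^r\le n\int_0^1\Bigl(\frac{2}{\max\{K,\,n\min\{u,1-u\}\}}\Bigr)^{r/2}du\le CK^{1-r/2}.
\]

We use two tools from \citet{CCK}. First, for $\epsilon>0$, compose a smooth step function with the soft maximum $\beta^{-1}\ln\sum_je^{\beta(w_j-b_j)}$, where $\beta=2\ln(2n)/\epsilon$. This gives $f$ with
\[
\mathbf 1\{w\le b\}\le f(w)\le\mathbf 1\{w\le b+\epsilon\},\qquad L_r(f)\le C\epsilon^{-r}(\ln n)^{r-1}\quad(r=3,4).
\]
Second, by Nazarov's inequality, a Gaussian vector $Y_0$ in $\R^d$ with unit variances satisfies
\[
\Pr(Y_0\le b+\epsilon)-\Pr(Y_0\le b-\epsilon)\le C\epsilon\sqrt{\ln n}.
\]

Let $Y,Y_0$ be the Gaussian counterparts of $W,W_0$. Take $\epsilon=[(\ln n)^3/K]^{1/8}$ and $\rho=[(\ln n)^7/K]^{1/8}$; we may assume $\rho\le1$. Lemma~\ref{l:CLT} and the two tools give
\begin{gather*}
\Pr(W\le b)\ge\Pr(Y\le b-\epsilon)-C\rho,\\
\Pr(Y_0\le b-\epsilon)\ge\Pr(W_0\le b)-C\rho\ge1-\alpha-C\rho .
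\end{gather*}
If $C\rho<1/2-\alpha$, Lemma~\ref{l:Gauss} links the two lines, and \eqref{e:central} fails with probability at most $\alpha+2C\rho$. Otherwise, the bound $\alpha+C_\alpha\rho$ is trivial for large enough $C_\alpha$.

\emph{Part (ii).} Continuous iid data give the lower bound. For the upper bound, we may assume $n$ is large. Take $K=(\ln n)^{15}$, so that \eqref{e:central} fails with probability at most $\alpha+C_\alpha/\ln n$. It remains to bound the probability that $N(\ell_k)\ge k$ or $N(u_k)\le k-1$ at a threshold outside $[K/n,1-K/n]$. By symmetry, consider thresholds below $K/n$.

For fixed $\alpha$, the product $\ta\ln n\ln\ln n$ has a positive finite limit, for both tasks \citep{MNS}. Put $z=\Phi^{-1}(1-\ta)$ and $x=z^2/2-1$. Then
\begin{equation}\label{e:x}
x\sim\ln\ln n,\qquad e^{-x}=O(z\ta)=O\bigl((\ln n)^{-1}(\ln\ln n)^{-1/2}\bigr).
\end{equation}

Let $(j,t)$ denote $(k,\ell_k)$ or $(k-1,u_k)$, with $\lambda=nt<K$. A $\mathrm{Binomial}(n,t)$ variable is at least $j$ (in the first case), or at most $j$ (in the second), with probability $\ta<1/2$. So $j>\lambda$ in the first case and $j<\lambda$ in the second. Markov's inequality gives $\lambda\ge\ta$ and $j\le K/\ta$.

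Let $H(v)=v\ln v-v+1$. By \citet{ZS}, each of these binomial tails is at least $\Phi(-\sqrt{2I})$, where
\[
I=\lambda H\Bigl(\frac j\lambda\Bigr)+(n-\lambda)H\Bigl(\frac{n-j}{n-\lambda}\Bigr).
\]
Thus $I\ge z^2/2$. The second term of $I$ is at most $(j-\lambda)^2/(n-\lambda)$, which tends to zero uniformly. So $\lambda H(j/\lambda)>x$.

Cover $[\ta,K]$ by $O((\ln\ln n)^2)$ intervals of the form $[(1-1/x)\lambda_0,\lambda_0]$. Fix an interval and one of the two cases, and suppose the interval contains a threshold $\lambda$ of that case. Since $H(j/\lambda)>x/\lambda_0$, there is $\vartheta$ with $e^\vartheta$ between $1$ and $j/\lambda$ and $H(e^\vartheta)=x/\lambda_0$. This $\vartheta$ depends only on the interval and the case. A violation at $(j,t)$ implies $\vartheta N(t)\ge\vartheta j\ge\vartheta e^\vartheta\lambda$, and hence
\[
\vartheta N(t)-nt(e^\vartheta-1)\ge\lambda H(e^\vartheta)\ge x-1 .
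\]
Let $D$ be the maximum of the left side over all thresholds $t$. Then $\Pr(D\ge x-1)\le\E(D-x+2)_+$.

By Jensen's inequality, this expectation does not decrease if $N(t)$ is replaced by $\#\{i:U_i\le t\}$. The $U_i$ are strongly Rayleigh, by substitution and approximation. Cut $(0,1)$ at the thresholds, split the cells into sites, and list the sites from left to right. The new maximum is at most the largest partial sum of the variables
\[
\vartheta\xi_i-(e^\vartheta-1)\E\xi_i,
\]
which are negatively associated. \citet[Theorem 1]{Shao} shows that, for such variables, the expectation of an increasing convex function of the largest partial sum is at most its value for independent copies. For independent copies, the exponential of the partial sum is a supermartingale started at one. Its maximum therefore exceeds $e^y$ with probability at most $e^{-y}$. Consequently,
\[
\Pr(D\ge x-1)\le\int_{x-2}^\infty e^{-y}\,dy=e^{2-x}.
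\]
Summing over intervals, cases, and both tails, and using \eqref{e:x}, gives $O\bigl((\ln\ln n)^{3/2}/\ln n\bigr)$.
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem[Anari et~al.(2019)]{ALOV}
Anari, N., Liu, K., Oveis Gharan, S., Vinzant, C., 2019. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. Proceedings of STOC 2019, 1--12.

\bibitem[Barber and Samworth(2025)]{BS}
Barber, R.~F., Samworth, R.~J., 2025. False discovery rate control with compound p-values. arXiv:2507.21465.

\bibitem[Borcea et~al.(2009)]{BBL}
Borcea, J., Br\"and\'en, P., Liggett, T.~M., 2009. Negative dependence and the geometry of polynomials. Journal of the American Mathematical Society 22, 521--567.

\bibitem[Br\"and\'en and Huh(2020)]{BH}
Br\"and\'en, P., Huh, J., 2020. Lorentzian polynomials. Annals of Mathematics 192, 821--891.

\bibitem[Br\"and\'en and Jonasson(2012)]{BJ}
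Br\"and\'en, P., Jonasson, J., 2012. Negative dependence in sampling. Scandinavian Journal of Statistics 39, 830--838.

\bibitem[Bretagnolle(1981)]{Bretagnolle}
Bretagnolle, J., 1981. Statistique de Kolmogorov--Smirnov pour un \'echantillon non \'equir\'eparti. Colloques Internationaux du CNRS 307, 39--44.

\bibitem[Buja and Rolke(2006)]{BR}
Buja, A., Rolke, W., 2006. Calibration for simultaneity: (Re)sampling methods for simultaneous inference with applications to function estimation and functional data. Working paper.

\bibitem[Chernozhukov et~al.(2017)]{CCK}
Chernozhukov, V., Chetverikov, D., Kato, K., 2017. Central limit theorems and bootstrap in high dimensions. Annals of Probability 45, 2309--2352.

\bibitem[Egorychev(1981)]{Egorychev}
Egorychev, G.~P., 1981. The solution of van der Waerden's problem for permanents. Advances in Mathematics 42, 299--305.

\bibitem[Ehrhard(1983)]{Ehrhard}
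Ehrhard, A., 1983. Sym\'etrisation dans l'espace de Gauss. Mathematica Scandinavica 53, 281--301.

\bibitem[Einmahl and He(2026)]{EH}
Einmahl, J.~H.~J., He, Y., 2026. Tighter confidence intervals for quantiles of heterogeneous data. arXiv:2601.17302.

\bibitem[Ghosh et~al.(2017)]{GLP}
Ghosh, S., Liggett, T.~M., Pemantle, R., 2017. Multivariate CLT follows from strong Rayleigh property. Proceedings of ANALCO 2017, 139--147.

\bibitem[Goldman and Kaplan(2017)]{GK}
Goldman, M., Kaplan, D.~M., 2017. Comparing distributions by multiple testing across quantiles or CDF values. arXiv:1708.04658.

\bibitem[Hoeffding(1956)]{Hoeffding}
Hoeffding, W., 1956. On the distribution of the number of successes in independent trials. Annals of Mathematical Statistics 27, 713--721.

\bibitem[Jogdeo and Samuels(1968)]{JS}
Jogdeo, K., Samuels, S.~M., 1968. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. Annals of Mathematical Statistics 39, 1191--1195.

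\bibitem[Massart(1990)]{Massart}
Massart, P., 1990. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. Annals of Probability 18, 1269--1283.

\bibitem[Moscovich et~al.(2016)]{MNS}
Moscovich, A., Nadler, B., Spiegelman, C., 2016. On the exact Berk--Jones statistics and their $p$-value calculation. Electronic Journal of Statistics 10, 2329--2354.

\bibitem[Oppenheim(2018)]{Oppenheim}
Oppenheim, I., 2018. Local spectral expansion approach to high dimensional expanders, part I: Descent of spectral gaps. Discrete \& Computational Geometry 59, 293--330.

\bibitem[R\"uschendorf(2009)]{Ruschendorf}
R\"uschendorf, L., 2009. On the distributional transform, Sklar's theorem, and the empirical copula process. Journal of Statistical Planning and Inference 139, 3921--3927.

\bibitem[Shao(2000)]{Shao}
Shao, Q.-M., 2000. A comparison theorem on moment inequalities between negatively associated and independent random variables. Journal of Theoretical Probability 13, 343--356.

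\bibitem[Shorack(1973)]{Shorack}
Shorack, G.~R., 1973. Convergence of reduced empirical and quantile processes with application to functions of order statistics in the non-i.i.d.\ case. Annals of Statistics 1, 146--152.

\bibitem[Zubkov and Serov(2013)]{ZS}
Zubkov, A.~M., Serov, A.~A., 2013. A complete proof of universal inequalities for the distribution function of the binomial law. Theory of Probability and Its Applications 57, 539--544.

\end{thebibliography}
\end{document}
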